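\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newcommand\C{\mathbb{C}}
\newcommand\HH{\mathbb{H}}
\newcommand\Q{\mathbb{Q}}
\newcommand\R{\mathbb{R}}
\newcommand\TT{\mathbb{T}}
\newcommand\Z{\mathbb{Z}}
\newcommand\cK{\mathcal{K}}
\newcommand\cN{\mathcal{N}}
\newcommand\cO{\mathcal{O}}
\newcommand\cP{\mathcal{P}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{Dualities of Kummer Type $K3$ Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all dualities between orbifold limits $T/G$ of $K3$, that is, all
orientation preserving isometries of integral cohomology which carry one locus
of torus orbifold theories onto another. All ten orbifold limits are covered,
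including those where $G$ is non-Abelian or has no common fixed point. Up to
sign, every duality is a product of affine maps, B-field shifts and Nahm
transforms, whose action on twist fields we give in closed form. The ten limits
yield only eight loci: the surfaces with singularities $4D_4+3A_1$ and
$E_6+D_4+4A_2+A_1$ are dual to those with $6A_3+A_1$ and $A_5+2A_3+4A_2$,
respectively. For each locus we obtain the duality group as an extension of an
explicit orthogonal group by an explicit finite group. The mirror map of Nahm
and Wendland on $\Z_N$ orbifolds is one element of this group. We derive its
phases and show that it can always be chosen of order $4$.
\end{abstract}

\section{Introduction}
We study the dualities of orbifold conformal field theories on $K3$, of which
the mirror map of Nahm and Wendland \cite{nw} is the prototype. To say what is
meant by a duality, we begin with the moduli space.

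An $N=(4,4)$ superconformal field theory on a $K3$ surface $X$ is specified by a
positive definite four-plane in $L\otimes\R$, where $L=H^{even}(X,\Z)$. Two
four-planes describe the same theory if they are related by $O^+(L)$, the group
of lattice automorphisms which preserve the orientation of such planes
\cite{am,hiker}. A geometric interpretation singles out a primitive null vector
of $L$, the class of a point. Mirror symmetry changes this choice.

Let a finite group $G$ act without translations on a flat four-torus $T$,
preserving a hyperk\"ahler structure. The minimal resolution $X$ of $T/G$ is a
$K3$ surface of Kummer type. There are ten such pairs $(T,G)$ up to isomorphism
\cite{fu}, listed in Table~\ref{table}. The $G$ orbifolds of toroidal theories
form the \emph{orbifold locus}, which consists of the positive definite
four-planes in $M\otimes\R$ for a certain primitive sublattice $M\subset L$
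\cite{hiker,we}. By a \emph{duality} from $(T,G)$ to $(T',G')$ we mean an
isometry $L\to L'$ which maps $M$ onto $M'$ and preserves the natural
orientation of positive four-planes. The dualities from a pair to itself form a
group $\Gamma(T,G)$. The definition does not refer to symmetries of the torus
theory. It is not clear in advance that a duality comes from one of them, nor
that a given toroidal duality lifts to $K3$.

For $G=\Z_N$, $N\in\{2,3,4,6\}$, Nahm and Wendland \cite{nw} lifted one toroidal
duality, namely T-duality on the fibers of an elliptic fibration. They obtained
automorphisms of order $4,12,8,12$, which they reduced to order $4$ for $N=3,6$.
They matched these with discrete Fourier transforms of twist fields, whose
phases were fixed by consistency, and they asked for the effect of dividing by
the discrete group. The action of toroidal dualities on twist fields had been
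studied for two-dimensional orbifolds in \cite{lmn}. For $G=\Z_2$, Ploog
\cite{pl} later lifted the derived autoequivalences of an Abelian surface to its
Kummer surface; see also \cite{ya}. The finite symmetry groups of torus orbifold
theories and of their geometries have been analyzed in \cite{ghv,gv,vo,btuwz}.
These works construct particular dualities or symmetries. We are not aware of a
determination of all dualities, or of a duality between different types in
Table~\ref{table}.

In this note we prove the following four statements.
\begin{itemize}
\item[(A)] Every duality between Kummer type surfaces is a product of
\emph{elementary} ones. These are $-1$, the affine isomorphisms of pairs, the
tensor products with equivariant line bundles, and the Nahm transforms
(\ref{psi}) with their inverses.
\item[(B)] Every primitive null vector of $M$ is mapped by some duality to the
point class of a Kummer type surface. Non-isomorphic pairs are dual in exactly
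two cases, with singularities
\begin{equation}\label{pairs}
4D_4+3A_1\;\longleftrightarrow\;6A_3+A_1,\qquad
E_6+D_4+4A_2+A_1\;\longleftrightarrow\;A_5+2A_3+4A_2 .
\end{equation}
On these two loci $\Gamma(T,G)$ has two orbits of primitive null vectors in $M$,
and on the other six it has one.
\item[(C)] If $G$ has a common fixed point, there is an exact sequence
\begin{equation}\label{sequence}
1\longrightarrow\cK\longrightarrow\Gamma(T,G)\longrightarrow
O^+(U\oplus W_0)\longrightarrow1 ,
\end{equation}
with $SO^+$ in place of $O^+$ for $G=\Z_2$. Here $U$ is the hyperbolic plane,
$W_0$ is given in Table~\ref{table}, and $\cK$ is the finite group
(\ref{kernel}). By (B) this covers all ten pairs.
\item[(D)] For $G=\Z_N$ the toroidal mirror map of \cite{nw} has exactly $|\cK|$
lifts to $K3$, and for every $N$ one of them has order $4$.
\end{itemize}
All four are statements about lattices. Only their reading in conformal field
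theory depends on the description of the moduli space recalled above.

Sect.~\ref{tori} sets up the Nahm transform on four-tori and finds which B-field
shifts survive orbifolding. In Sect.~\ref{kummer} we lift the transform to
Kummer type surfaces. Statements (A) and (B) are proved in Sect.~\ref{general},
and (C) in Sect.~\ref{group}. Sect.~\ref{twist} translates the results to twist
fields and proves (D). Sect.~\ref{conc} contains a summary and some open points.

\section{The Nahm Transform for Tori}\label{tori}
Let $T$ be an oriented affine four-torus with translation lattice
$\Lambda\subset V\cong\R^4$. A \emph{pair} $(T,G)$ consists of $T$ and a finite
group $G\neq1$ of affine maps which contains no nontrivial translation and fixes
a flat hyperk\"ahler triple $(\omega_1,\omega_2,\omega_3)$. Here
$\omega_1+i\omega_2$ is holomorphic for the complex structure with K\"ahler form
$\omega_3$, and this complex structure induces the orientation. An isomorphism
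of pairs is an orientation preserving affine isomorphism $f:T\to T'$ with
$fGf^{-1}=G'$. The linear part of any $g\neq1$ lies in $SU(2)$, so
\[
d(g):=\det\nolimits_\C(1-g)=2-\tr g>0,\qquad |T^g|=d(g)^2 .
\]
We call the pair \emph{linear} if $G$ has a common fixed point, which is then
taken as origin.

We use Fujiki's classification \cite{fu}; see also \cite{ro} and
\cite[Sect.~2.1]{tz}. Up to isomorphism there are exactly the ten pairs of
Table~\ref{table}, and the first eight are linear. For $G=\Z_N$ we can take a
product $T=E\times E'$ of elliptic curves, on which a generator acts by
$(\zeta,\zeta^{-1})$, $\zeta=e^{2\pi i/N}$. Otherwise $V=\HH$, and the linear
parts act by left multiplication with units of an order $\Lambda$. For the
quaternion group, $\Lambda$ is the Lipschitz order $\Z\langle1,i,j,k\rangle$ in
case $\widehat D_4$ and the Hurwitz order in cases
$\widehat D_4',\widehat D_4''$. For the binary tetrahedral group, in cases
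$\widehat\TT,\widehat\TT'$, it is the Hurwitz order. For the binary dihedral
group $\widehat D_5$ it is $\Z[e^{\pi i/3}]+\Z[e^{\pi i/3}]j$.

\begin{table}[ht]
\[
\begin{array}{c|r|l|l|l|r}
(T,G)&|G|&\mbox{singularities of }T/G&W&W_0&|\cK|\\ \hline
\Z_2&2&16A_1&U^3&W&512\\
\Z_3&3&9A_2&U\oplus A_2&W&486\\
\Z_4&4&4A_3+6A_1&U\oplus A_1^2&W&64\\
\Z_6&6&A_5+4A_2+5A_1&U\oplus A_2&W&6\\
\widehat D_4&8&2D_4+3A_3+2A_1&A_1^3&W&16\\
\widehat D_5&12&D_5+3A_3+2A_2+A_1&A_2\oplus A_1&W&4\\
\widehat D_4'&8&4D_4+3A_1&A_3&\langle4\rangle^3&192\\
\widehat\TT&24&E_6+D_4+4A_2+A_1&A_3&\langle4\rangle^3&3\\ \hline
\widehat D_4''\rule{0pt}{2.8ex}&8&6A_3+A_1&A_3&\langle4\rangle\oplus A_1^2&192\\
\widehat\TT'&24&A_5+2A_3+4A_2&A_3&\langle4\rangle\oplus A_1^2&3
\end{array}
\]
\caption{The ten pairs. The last three columns are derived in the text. The root
lattices in columns four and five are positive definite.}\label{table}
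\end{table}

Set $W:=H^2(T,\Z)^G$. For $G=\Z_2$ this is $U^3$. For $\Z_N$ with $N>2$ it is the
sum of $U$ and the lattice of equivariant homomorphisms $E\to E'$,
$z\mapsto m\bar z$, with square $2|m|^2$. For non-Abelian $G$ the invariant
two-forms are
\[
b_p(x,y)=\re(xp\bar y),\qquad p=p_1i+p_2j+p_3k,\qquad
b_p^2=2|p|^2\,\mathrm{vol}(T),
\]
and $b_p$ is integral if and only if $p$ lies in the Euclidean dual
$\Lambda^\ast$. The Lipschitz order has volume $1$ and $\Lambda^\ast=\Lambda$.
For $\widehat D_5$ the volume is $3/4$ and
$\Lambda^\ast=\frac{2i}{\sqrt3}\Lambda$. The Hurwitz order has volume $1/2$ and
$\Lambda^\ast=\Lambda(1+i)$, so that
\begin{equation}\label{hurwitz}
W=\{p\in\Z^3\mid p_1+p_2+p_3\mbox{ even}\},\qquad b_p^2=|p|^2 .
\end{equation}
This gives the column $W$ of the table.

The property of these lattices that drives our argument is
\begin{equation}\label{approx}
\forall\,y\in(W\otimes\Q)\setminus W\quad\exists\,b\in W:\qquad
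0<|(y+b)^2|<2 .
\end{equation}
To check it, shift $y$ such that its coordinates in each copy of $U$ have
absolute value at most $\frac12$ and its definite component is as short as
possible. Each $U$ then contributes at most $\frac12$ to $|y^2|$. The squared
covering radii of $A_1,A_2,A_3$ are $\frac12,\frac23,1$, so $|y^2|\le\frac32$ in
all cases. If $y^2=0$, then some coordinate $y_1$ in a copy of $U$ is nonzero.
Adding $1$ to its partner coordinate gives $y^2=2y_1$, which satisfies
(\ref{approx}).

We write elements of $S:=H^{even}(T,\Z)$ as $(r,c,s)$, call $r$ the rank, and
use Mukai's form
\[
\langle(r,c,s),(r',c',s')\rangle_T=c\cdot c'-rs'-r's .
\]
The flat hyperk\"ahler triples are precisely the orthogonal triples of classes
of equal positive square which belong to one of the two orientations of positive
three-planes. Together with $(1,0,-1)$ they define the natural orientation of
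positive four-planes.

Now let $(T,G)$ be linear, and view $b\in W$ as an alternating form on
$\Lambda$. Line bundles with constant curvature of class $b$ are parametrized by
\[
T_b:=\bigl\{\alpha:\Lambda\to U(1)\;\big|\;
\alpha(\lambda+\mu)=(-1)^{b(\lambda,\mu)}\alpha(\lambda)\alpha(\mu)\bigr\}.
\]
This is a torsor under the dual torus $\widehat T=\Hom(\Lambda,U(1))$, which we
orient by the dual of an oriented basis. With $g\alpha:=\alpha\circ g^{-1}$ we
obtain a new pair $(T_b,G)$. The universal bundle $\cP_b$ on $T\times T_b$ is
the quotient of $V\times T_b\times\C$ by
\begin{equation}\label{poincare}
\lambda\cdot(u,\alpha,z)=
\bigl(u+\lambda,\;\alpha,\;\alpha(\lambda)e^{\pi ib(\lambda,u)}z\bigr),
\qquad\lambda\in\Lambda .
\end{equation}
The action $g\cdot(u,\alpha,z)=(gu,g\alpha,z)$ makes it $G$ equivariant, whether
or not $T_b$ is linear.

If we forget $G$ and choose a base point in $T_b$, then $\cP_b$ is the
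Poincar\'e bundle times a line bundle of class $b$ on $T$. As an integral kernel
it therefore acts on cohomology by $\Phi\circ e^b$, where $\Phi$ is Mukai's
transform \cite{mu}. Expanding $\exp(\sum dx_i\wedge dy_i)$ in dual coordinates
gives
\begin{equation}\label{phi}
e^b(r,c,s)=\bigl(r,\;c+rb,\;s+b\cdot c+\tfrac12rb^2\bigr),\qquad
\Phi(r,c,s)=(s,\,-{\ast c},\,r),
\end{equation}
with $\ast$ the Hodge operator for which the chosen lattice basis is
orthonormal. In these coordinates $\Phi$ is $-1$ on a positive four-plane and
$+1$ on its complement, while $e^b$ is unipotent. Both maps are integral
isometries of determinant $1$, and both preserve the orientation of positive
four-planes.

For any pair let $W_0\subset W$ be the lattice of first Chern classes of $G$
equivariant line bundles. For a linear pair we claim that
\begin{equation}\label{criterion}
b\in W_0\quad\Longleftrightarrow\quad (T_b,G)\mbox{ is linear}.
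\end{equation}
Indeed, if $\alpha$ is fixed, we restrict $\cP_b$ to $T\times\{\alpha\}$.
Conversely, an equivariant line bundle has an invariant unitary connection. A
unique, hence invariant, coexact one-form makes its curvature constant. The
holonomies along the closed geodesics through the origin then determine a fixed
point of $T_b$.

The Lipschitz and Hurwitz orders are isomorphic to their duals as left modules.
By the classification, $T_b$ is therefore isomorphic to $T$ whenever it is
linear, and $W_0=W$ unless $\Lambda$ is the Hurwitz order. For the two remaining
linear pairs $\widehat D_4',\widehat\TT$ we claim that, in the coordinates
(\ref{hurwitz}),
\begin{equation}\label{w0}
W_0=2\Z^3 .
\end{equation}
Let $h\in\{i,j,k\}$. Since $h-1\in\Lambda^\ast$, we have
$b_{2h}(\lambda,\mu)\equiv2\re(\lambda\bar\mu)$ modulo $2$. Hence
$\alpha(\lambda)=(-1)^{|\lambda|^2}$ is a fixed point for $b=b_{2h}$, which shows
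$2\Z^3\subset W_0$. Conversely, let $\alpha$ be a fixed point for $b=b_p$.
Invariance under $-1$ shows that $\alpha$ takes values $\pm1$ and depends only
on $\lambda$ modulo $2\Lambda$. Invariance under $h$ gives
\[
\alpha((1+h)\lambda)=(-1)^{b_p(\lambda,h\lambda)},
\]
and $b_p(\lambda,h\lambda)$ is the coefficient of $h$ in $\lambda p\bar\lambda$.
The unit $\epsilon=\frac12(-1+i+j+k)$ obeys $\epsilon j=i\epsilon$ and
$(1+i)\epsilon=k-1\equiv1+k$. Thus
\[
(-1)^{p_2}=\alpha((1+i)\epsilon)=\alpha(1+k)=(-1)^{p_3}.
\]
By cyclic symmetry $p_1\equiv p_2\equiv p_3$ modulo $2$. Their sum is even, so
all three are even, and (\ref{w0}) follows.

In particular, for $b\in W\setminus W_0$ the pair $(T_b,G)$ is not linear. Both
$\widehat D_4''$ and $\widehat\TT'$ are obtained in this way.

\section{The Nahm Transform for Kummer Type Surfaces}\label{kummer}
Instead of gluing Kummer type lattices to the cohomology of the torus, we work
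with the equivariant topological K-theory $L:=K_G^0(T)$. A class $a\in L$ has an
untwisted component $\ch a\in S^G$, obtained by forgetting the group action, and
twisted components
\[
a(g,x):=\tr(g\mid a_x),\qquad g\neq1,\quad x\in T^g .
\]
By \cite{as89}, these identify $L\otimes\C$ with the direct sum of
$S^G\otimes\C$ and the space of $G$ invariant functions of $(g,x)$. Let
$-\langle a,a'\rangle$ be the invariant part of the index of
$\bar a\otimes a'$. The Lefschetz formula \cite{as68} gives
\begin{equation}\label{form}
\langle a,a'\rangle=\frac1{|G|}\Bigl(\langle\ch a,\ch a'\rangle_T
-\sum_{g\neq1}\sum_{x\in T^g}\frac{\overline{a(g,x)}\,a'(g,x)}{d(g)}\Bigr).
\end{equation}

Let $\cO\in L$ be the trivial line bundle and $v\in L$ the class of a free
orbit. For a point $x$ with stabilizer $G_x\ne1$ and an irreducible
representation $\rho$ of $G_x$, let $e_{x,\rho}$ be the class of the skyscraper
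sheaf on the orbit of $x$ with stalk $\rho$ at $x$. Then
\begin{equation}\label{frac}
\ch v=(0,0,|G|),\qquad
\ch e_{x,\rho}=\frac{\dim\rho}{|G_x|}\ch v,\qquad
e_{x,\rho}(g,x)=d(g)\tr\rho(g).
\end{equation}
The twisted components of $v$ vanish, as do those of $e_{x,\rho}$ away from the
orbit. By (\ref{form}), $-\langle a,v\rangle$ is the rank of $a$, and
$-\langle a,e_{x,\rho}\rangle$ is the multiplicity of $\rho$ in the virtual
fiber $a_x$.

We use the McKay correspondence in the following form \cite{kv},
\cite[Sect.~10]{bkr}. Choose an invariant triple for which $T$ is projective,
and let $X$ be the minimal resolution of $T/G$. There is an isometry of $L$ onto
the Mukai lattice $H^{even}(X,\Z)$, which is natural for holomorphic
isomorphisms of pairs. It maps $\cO$ to the Mukai vector of $\cO_X$ and $v$ to
the point class, so that $H^2(X,\Z)=\{\cO,v\}^\perp$. The classes $-e_{x,\rho}$
with $\rho$ nontrivial become the exceptional curves. A class with vanishing
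twisted components and $\ch a=(0,c,0)$ becomes the pullback to $X$ of the class
on $T/G$ defined by $c$. In particular, $L$ is unimodular of rank $24$. For
fixed $x$, the $e_{x,\rho}$ are the simple roots of an affine ADE system with
null root $\sum_\rho(\dim\rho)\,e_{x,\rho}=v$.

Now define
\[
P:=\ker(\ch),\qquad
M:=P^\perp=\{a\in L\mid\mbox{all }a(g,x)=0\},\qquad
R:=\ch(L)\cong L/P .
\]
By (\ref{frac}), $P\otimes\Q$ is spanned by the vectors
\begin{equation}\label{bfield}
e_{x,\rho}-\frac{\dim\rho}{|G_x|}\,v .
\end{equation}
A four-plane is orthogonal to these exactly if the exceptional curves have
volume zero and carry the orbifold values $\dim\rho/|G_x|$ of the B-field
\cite{asp,do,bi}. Hence $M$ is the lattice referred to in the Introduction. For
cyclic groups the vectors (\ref{bfield}) are the $-E_t^{(l)}$ of \cite{nw},
where our $v$ is $-\widehat\upsilon$. We orient positive four-planes by means of
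$\ch:M\otimes\R\cong S^G\otimes\R$.

The middle component of $\ch a$ is $c_1(\det a)$, so $W_0$ is the projection of
$R$ to $W$. For a linear pair $R$ contains $(1,0,0)$ and, by (\ref{frac}), also
$(0,0,1)$. Hence
\begin{equation}\label{R}
R=U\oplus W_0\qquad\mbox{for linear pairs.}
\end{equation}

Besides $-1$, there are two evident kinds of dualities. An isomorphism $f$ of
pairs and an equivariant line bundle $\cN$ act by
\begin{equation}\label{easy}
\begin{aligned}
\ch(f_\ast a)&=f_\ast\ch a, & (f_\ast a)(fgf^{-1},fx)&=a(g,x),\\
\ch(\cN\otimes a)&=e^{c_1(\cN)}\ch a,\qquad & (\cN\otimes a)(g,x)&=\cN(g,x)\,a(g,x).
\end{aligned}
\end{equation}
For a linear pair and any $b\in W$ we define the \emph{Nahm transform} as the
equivariant family index along $T$,
\begin{equation}\label{psi}
\Psi_b:K^0_G(T)\longrightarrow K^0_G(T_b),\qquad
\Psi_b(a):=(p_2)_!\bigl(p_1^\ast a\otimes\cP_b\bigr),
\end{equation}
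where $p_1,p_2$ are the projections of $T\times T_b$. This is a topological
version of the equivariant Fourier--Mukai transforms of \cite{pl}. We claim that
$\Psi_b$ is a duality.

Let $g$ fix $x=[u]\in T$ and $\alpha\in T_b$. By (\ref{poincare}), it acts on
the fiber of $\cP_b$ over $(x,\alpha)$ by
\begin{equation}\label{k}
k_g(x,\alpha)=\alpha(\lambda)\,e^{\pi ib(\lambda,u)},\qquad
\lambda=(1-g)u\in\Lambda .
\end{equation}
The index theorem for families and the Lefschetz formula on the fiber over
$\alpha$ now yield
\begin{equation}\label{fourier}
\ch\Psi_b(a)=\Phi(e^b\ch a),\qquad
(\Psi_ba)(g,\alpha)=\frac1{d(g)}\sum_{x\in T^g}k_g(x,\alpha)\,a(g,x).
\end{equation}
The map $x\mapsto\lambda$ identifies $T^g$ with $\Lambda/(1-g)\Lambda$, and
$T_b^g$ is a torsor under the character group $\widehat T^g$ of this group. For
$\eta\in\widehat T^g$ we have $k_g(x,\alpha\eta)=\eta(\lambda)k_g(x,\alpha)$.
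Up to phases depending only on $x$, the matrix $k_g$ is thus the character table
of a group of order $d(g)^2$. It follows that $k_g/d(g)$ is unitary.

By (\ref{form}), $\Psi_b$ preserves scalar products. It is integral by
construction, and both lattices are unimodular of the same rank, so it is
bijective. By (\ref{fourier}) it respects $M$, and by the remark after
(\ref{phi}) it respects orientations. This proves the claim.

Finally, let $b\in W\setminus W_0$. By (\ref{R}), (\ref{fourier}) and
(\ref{phi}), the lattice $W_0$ of the pair $T_b$ is isometric to $W_0+\Z b$.
Modulo $2\Z^3$ and permutations of the coordinates we may take $b=(0,1,1)$. Then
$(2,0,0),(0,1,1),(0,1,-1)$ is an orthogonal basis, and so
\begin{equation}\label{w0prime}
W_0(T_b)\cong\langle4\rangle\oplus A_1^2,\qquad
\mbox{with squared covering radius }\tfrac14(4+2+2)=2 .
\end{equation}

\section{The General Duality for Kummer Type Surfaces}\label{general}
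To show that the elementary dualities generate all others, we first move an
arbitrary null vector to a point class. We then determine the dualities which
preserve point classes. Our first claim is:
\begin{equation}\label{claim1}
\parbox{0.84\textwidth}{\itshape For each primitive null vector $w\in M$ there
is a product of elementary dualities which maps $w$ to the point class of some
pair.}
\end{equation}
The proof is a Euclidean algorithm governed by covering radii, a familiar device
for Lorentzian lattices (see e.g.\ \cite{al}). Here the pair is allowed to
change from step to step.

Let $(r,c,s)$ be the primitive vector of $S$ on the ray of $\ch w$, so that
$c^2=2rs$. Elementary dualities induce isomorphisms of the lattices $S$ and keep
this vector primitive. It suffices to reach $r=0$ and $c=0$. For then $w=\pm v$,
because $v\in M$ is primitive by $\langle\cO,v\rangle=-1$.

A non-linear pair is isomorphic to some $T_b$, so after applying $\Psi_b^{-1}$
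we may start from a linear one. If $r=0$ and $c\neq0$, then $W$ is indefinite
and $G$ is cyclic. In this case we apply $\Psi_b$ with $s+b\cdot c\neq0$, which
gives a linear pair and nonzero rank.

So let the pair be linear, $r\neq0$, and $y:=c/r$. If $y\in W$, then $\Psi_{-y}$
maps $(r,c,s)$ to $(0,0,r)$ and we are done. Otherwise choose $b$ as in
(\ref{approx}). By (\ref{phi}), the rank after $\Psi_b$ is
\[
r'=\tfrac12\,r\,(y+b)^2,\qquad 0<|r'|<|r| .
\]
If $T_b$ is linear, we repeat the step. If it is not, then $W$ is positive
definite. By (\ref{w0prime}) we can tensor with an equivariant line bundle on
$T_b$ such that the new vector $(r',c',s')$ obeys $(c'/r')^2\le2$, that is
$|s'|\le|r'|$. We return to $T$ by $\Psi_b^{-1}$, which produces rank $s'$. If
$s'=0$, then the middle component vanishes by definiteness and we are done.
Otherwise we are at a linear pair with smaller nonzero $|r|$. The process
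terminates, which proves (\ref{claim1}).

Our second claim is:
\begin{equation}\label{claim2}
\parbox{0.84\textwidth}{\itshape A duality $\gamma$ from $(T,G)$ to $(T',G')$
with $\gamma(v)=v'$ has the form $\gamma(a)=\cN\otimes f_\ast a$, for an
isomorphism $f$ of pairs and an equivariant line bundle $\cN$.}
\end{equation}
No relation between $G$ and $G'$ is assumed. The proof has three steps.

\emph{First, $\gamma$ maps the classes $e_{x,\rho}$ bijectively to those of
$T'$.} Let $\Xi:=L\cap(P\otimes\Q\oplus\Q v)$, and define $\deg:\Xi\to\Q$ by
$\ch a=(\deg a)\ch v$. Since $\gamma$ respects $P$ and $v$, it respects $\Xi$
and $\deg$. Choose an invariant triple on $T$ whose members are real multiples
of rational classes. Then $T$ is projective, and $\omega_3$ defines a class
$\kappa$ on $X$ which is a positive multiple of the pullback of an ample class
on $T/G$.

By (\ref{bfield}), $\Xi=\Pi\oplus\Z v$, where $\Pi\subset H^2(X,\Z)$ is the
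primitive closure of the lattice of exceptional curves. A vector of square $-2$
in $\Pi$ is effective up to sign and orthogonal to $\kappa$. It is therefore
supported on exceptional curves. Consequently the vectors of square $-2$ in
$\Xi$ are exactly the real roots of the mutually orthogonal affine systems with
bases $\{e_{x,\rho}\}_\rho$. By (\ref{frac}), all $e_{x,\rho}$ have positive
degree, so the positive roots are those of positive degree. The same holds for
$T'$. Hence $\gamma$ matches the irreducible systems and their positive roots,
and therefore their simple roots.

\emph{Second, $a:=\gamma(\cO)$ is a line bundle.} All the numbers
$-\langle\cO,e_{x,\rho}\rangle$ are $0$ or $1$. By the first step the same is
true for $a$, so each fiber $a_x$ is a true representation. Its dimension is
$-\langle a,v'\rangle=1$. Thus $\cN:=\det a$ has the same twisted components,
rank and first Chern class as $a$. It follows that $a=\cN+nv'$ for some $n$.
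Both $a$ and $\cN$ have square $-2$, whence $n=0$. After tensoring with
$\cN^{-1}$ we may assume $\gamma(\cO)=\cO$.

\emph{Third, $\gamma$ is now induced by an isomorphism of pairs.} This step
follows the usual reconstruction of a torus from its Kummer type surface
\cite{ni75,ga}. The map $\gamma$ restricts to an isometry
$H^2(X,\Z)\to H^2(X',\Z)$. It matches the exceptional curves, since up to sign
these are the $e_{x,\rho}$ orthogonal to $\cO$. On their orthogonal complement
it induces a similitude $W\otimes\Q\to W'\otimes\Q$ which preserves the
orientation of positive three-planes. The image of our triple is therefore an
invariant hyperk\"ahler triple on $T'$, again proportional to rational classes.
We use it to define the complex structure of $X'$. Then $\gamma$ is a Hodge
isometry with $\gamma(\kappa)=\kappa'$.

Let $D$ be the rational combination of exceptional curves which has product $-1$
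with each of them. For small $\varepsilon>0$ the class $\kappa-\varepsilon D$ is
K\"ahler, and so is its image $\kappa'-\varepsilon D'$. By the Torelli theorem
\cite{pss}, $\gamma$ is induced by an isomorphism $X\to X'$. This isomorphism
preserves the exceptional sets and so identifies the smooth loci of $T/G$ and
$T'/G'$.

The universal cover of the smooth locus of $T/G$ is the complement of a discrete
set in $V\cong\C^2$. Its deck group $\Delta$ consists of all lifts of elements
of $G$. By Hartogs' theorem our isomorphism lifts to a biholomorphic map
$V\to V'$, which conjugates $\Delta$ into $\Delta'$. The nonzero elements of
$\Lambda$ are exactly the elements of infinite order in $\Delta$. The lift
therefore descends to a biholomorphic, hence affine, map $f:T\to T'$ with
$fGf^{-1}=G'$. Naturality of the McKay correspondence gives $\gamma=f_\ast$,
which proves (\ref{claim2}).

Statement (A) follows: for any duality $\gamma$, apply (\ref{claim1}) to
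$\gamma(v)$ and then (\ref{claim2}) to the composite map.

For (B), recall from Sect.~\ref{tori} that a Nahm transform changes the
isomorphism type only for $b\notin W_0$. It then takes $\widehat D_4'$ to
$\widehat D_4''$ and $\widehat\TT$ to $\widehat\TT'$, and both cases occur by
(\ref{w0}). With (A), this shows that (\ref{pairs}) is the complete list. Now
assign to a primitive null vector $w\in M$ the pair reached in (\ref{claim1}).
By (\ref{claim2}), its isomorphism class depends only on the $\Gamma(T,G)$ orbit
of $w$. Two vectors which lead to isomorphic pairs lie in the same orbit, and
every pair dual to $(T,G)$ is reached from the preimage of its point class. This
gives the numbers of orbits in (B).

The dual pairs have a classical model. Let $\Sigma$ be the genus two curve
$y^2=x^5-x$. Its automorphisms of determinant $1$ on holomorphic one-forms
constitute a binary tetrahedral group, which acts linearly on
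$T=\Pic^0(\Sigma)$. The class $b$ of the theta divisor is invariant and has
$b^2=2$, so $b\notin W_0$. The torus $T_b$ parametrizes the translates of the
theta divisor, that is $T_b=\Pic^1(\Sigma)$. Hence (\ref{pairs}) reads
\[
\Pic^0(\Sigma)/G\;\longleftrightarrow\;\Pic^1(\Sigma)/G ,
\]
for the binary tetrahedral group and its quaternion subgroup. Related
equivalences between torsors are known over non-closed fields and in families
\cite{akw,adm}.

\section{The Duality Groups}\label{group}
Let $(T,G)$ be linear. Every element of $\Gamma(T,G)$ acts on $R=L/P$, so by
(\ref{R}) we have a homomorphism to $O^+(U\oplus W_0)$. We determine its kernel
$\cK$ and then its image.

Let $\widetilde G\subset SL(\Lambda)$ be the group which acts trivially on $W$.
It fixes a hyperk\"ahler triple and thus lies in $SU(2)$. For non-Abelian $G$ it
is therefore the unit group of the order $\Lambda$. For $G=\Z_N$, $N>2$, it also
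fixes an anti-self-dual form, so it consists of the maps $(\xi,\xi^{-1})$ with
$\xi$ an automorphism of $E$. For $G=\Z_2$ it is $\{\pm1\}$. Altogether,
$\widetilde G=\Z_6$ for $\Z_3$, $\widetilde G$ is binary tetrahedral for
$\widehat D_4'$, and $\widetilde G=G$ otherwise. In each case $G$ is a
characteristic subgroup of $\widetilde G$.

An element of $\cK$ fixes $v$. By (\ref{claim2}) it has the form
$\cN\otimes f_\ast$, where $c_1(\cN)=0$ and $f$ acts trivially on $W$. As in the
proof of (\ref{criterion}), such an $\cN$ has an invariant flat connection. It
is thus given by a character of $\Lambda\rtimes G$. This group is generated by
point stabilizers, so different characters give different classes in $L$. The
map $f$ has the form $x\mapsto Ax+t$ with $A\in\widetilde G$, and it normalizes
$G$ if and only if $t\in T^G$. It acts trivially on $L$ if and only if $f\in G$,
because automorphisms of $X$ act faithfully on cohomology. We conclude that
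\begin{equation}\label{kernel}
\cK\cong\Hom(\Lambda\rtimes G,U(1))\rtimes\bigl(T^G\rtimes\widetilde G/G\bigr),
\qquad
|\cK|=|G^{ab}|\cdot|T^G|^2\cdot[\widetilde G:G].
\end{equation}
For the eight linear pairs $|T^G|=16,9,4,1,2,1,4,1$, which gives the last column
of Table~\ref{table}. For $\Z_2$ and $\Z_3$ the orders agree with those of the
known symmetry groups $2^{1+8}$ and $3^{1+4}\!:\!2$ of generic orbifold theories
(cf.\ \cite{ghv,gv}).

For $G=\Z_2$ the image lies in $SO^+(R)$. This follows from (A), since with
respect to oriented lattice bases every elementary duality has determinant $1$
on $S=R$.

Conversely, let $u\in O^+(R)$, with $\det u=1$ if $G=\Z_2$. Apply (\ref{claim1})
to the primitive vector of $M$ on the ray of $u(0,0,1)$. Suppose that we reach a
non-linear pair, which we may take to be $T_b$ with $b\notin W_0$. Composing
with $\Psi_b^{-1}$, we obtain an element of $\Gamma(T,G)$ which maps $u(0,0,1)$
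to the primitive vector of $R$ on the ray of $(1,-b,\frac12b^2)$. By (\ref{w0})
this vector is $2(1,-b,\frac12b^2)$. Its products with $R$ are all even, whereas
$u(0,0,1)$ has product $-1$ with $u(1,0,0)$. This is a contradiction.

The pair we reach is therefore isomorphic to $(T,G)$. Modulo the image of
$\Gamma(T,G)$ we may assume that $u$ fixes $(0,0,1)$. Then
$u(1,0,0)=(1,c,\frac12c^2)$ with $c\in W_0$, and an equivariant line bundle
removes $c$. So $u\in O^+(W_0)$. Such a $u$ preserves $W$, since in case
(\ref{w0}) it is a signed permutation.

It remains to realize $u\in O^+(W)$ by a linear map. We first extend it to an
isometry of $H^2(T,\Z)$ of determinant $1$. For $G=\Z_2$ there is nothing to do.
Otherwise $W^\perp\subset H^2(T,\Z)$ is the negative of one of the root lattices
\[
A_2,\qquad A_1^2,\qquad A_1^3,\qquad A_2\oplus A_1,\qquad A_3 .
\]
For cyclic $G$ this holds because $W^\perp$ is even and definite of rank $2$ and
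discriminant $3$ or $4$. For non-Abelian $G$, quaternion conjugation preserves
$\Lambda$, reverses the orientation and exchanges $W$ with $W^\perp$. The
automorphisms of the discriminant forms of these five lattices are given by
$\pm1$ and by permutations of the summands $A_1$. All of them lift to
$W^\perp$, so $u$ extends to $H^2(T,\Z)$ by \cite[Sect.~1.6]{ni79}. A reflection
in a root of $W^\perp$ adjusts the determinant if necessary.

By \cite{sh}, every isometry of $H^2(T,\Z)$ of determinant $1$ is $\pm A_\ast$
for some $A\in SL(\Lambda)$. Here the sign is $+$, because $u$ preserves the
orientation of positive three-planes. Since $A_\ast$ preserves $W$, the map $A$
normalizes $\widetilde G$ and hence $G$. It is thus an automorphism of the pair
which induces $u$. This proves (C).

The sequence (\ref{sequence}) also describes the passage from the Grassmannian
to the moduli space. Call a four-plane $x\subset M\otimes\R$ generic if it lies
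in no proper rational subspace of $M\otimes\R$. If $\gamma\in O^+(L)$ maps a
generic $x$ into $M\otimes\R$, then
$x\subset(M\cap\gamma^{-1}M)\otimes\R$, which forces $\gamma\in\Gamma(T,G)$.
Two generic points of an orbifold locus therefore define the same theory if and
only if they are related by $O^+(U\oplus W_0)$, or by $SO^+(U^4)$ for $G=\Z_2$.

\section{Twist Fields, Mirror Symmetry, and the McKay Correspondence}\label{twist}
The orbifold theory has a twist field $\sigma_{g,x}$ for each $G$ orbit $[g,x]$
with $g\neq1$ and $x\in T^g$. Following \cite{nw}, we take these to be
orthogonal of squared norm $d(g)$. Let $n(g,x)$ be the order of the centralizer
of $g$ in $G_x$, and set
\begin{equation}\label{mckay}
C(a):=\sum_{[g,x]}\frac{a(g,x)}{d(g)\sqrt{n(g,x)}}\;\sigma_{g,x} .
\end{equation}
By (\ref{form}), $C$ is an isometry from $P\otimes\C$ onto the span of the twist
fields, up to the sign of the form. By (\ref{frac}), it maps the vector
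(\ref{bfield}) to
\[
\sum_{[g]\subset G_x,\;g\neq1}\frac{\tr\rho(g)}{\sqrt{n(g,x)}}\;\sigma_{g,x}.
\]
For cyclic groups this is the map of \cite{nw}, up to a global sign. For a
single ADE singularity, it is the character table substitution known from
orbifold quantum cohomology \cite{bg}.

Together with (A), formulas (\ref{easy}) and (\ref{fourier}) give the action of
every duality on twist fields. It is a product of permutations, phase
multiplications and discrete Fourier transforms on the sets $T^g$. In
particular, every duality respects the decomposition into twisted sectors, up to
an isomorphism of orbifold groups.

We now locate the mirror map of \cite{nw} in $\Gamma(T,\Z_N)$. Let
$T=E\times E'$, let $g$ act by $(\zeta,\zeta^{-1})$, and let $\omega$ be the
area form on $E$ of total area $1$. We identify $E$ with its dual by
$y\mapsto e^{2\pi i\omega(y,\,\cdot\,)}$. Let $\Psi_E:L\to L$ be defined like
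(\ref{psi}), with $b=0$ and with the index taken along $E$ only. For standard
bases $\mu_1,\mu_2$ of $H^1(E,\Z)$ and $\mu_3,\mu_4$ of $H^1(E',\Z)$, it acts on
$S$ by
\[
\mu_1\wedge\mu_2\longmapsto1\longmapsto-\mu_1\wedge\mu_2,\qquad
\mu_1\wedge\dots\wedge\mu_4\longmapsto\mu_3\wedge\mu_4
\longmapsto-\mu_1\wedge\dots\wedge\mu_4,
\]
and it fixes $H^1(E)\otimes H^1(E')$. The generator $\upsilon$ of \cite{nw}
corresponds to our $(0,0,-1)$, so $\Psi_E^{-1}$ induces the toroidal mirror map
called $\gamma_{MS}(T_0')$ there. The Lefschetz formula on $E$ gives
\begin{equation}\label{fiber}
(\Psi_Ea)(g^l;y,x')=\frac1{1-\zeta^{-l}}\sum_{x\in E^{g^l}}k_l(x,y)\,a(g^l;x,x'),
\qquad
k_l(x,y)=e^{2\pi i\,\omega(y,(1-\zeta^l)x)} .
\end{equation}
As before, $k_l$ is a perfect pairing on $E^{g^l}$, a group of order
$|1-\zeta^l|^2$. So (\ref{fiber}) is unitary and $\Psi_E\in\Gamma(T,\Z_N)$. The
inverse transform has the prefactor $(1-\zeta^l)^{-1}$. This derives the phase
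which in \cite{nw} was fixed by consistency.

The pairing $k_l$ is symmetric. Indeed, for $h=\zeta^l$ we have
\[
\omega(y,(1-h)x)=\omega(hx,(1-h)y)\equiv\omega(x,(1-h)y)\mod\Z ,
\]
since $(1-h)x$ and $(1-h)y$ are lattice vectors. Let $\iota$ be induced by
$(-1,1)$ on $E\times E'$. Let $\vartheta\in\cK$ be the quantum symmetry, that is
the tensor product with the character $g\mapsto\zeta$. From
$|1-\zeta^l|^2/(1-\zeta^{-l})^2=-\zeta^l$ we obtain
\begin{equation}\label{square}
\Psi_E^2=-\vartheta\iota,\qquad\Psi_E^4=\vartheta^2 .
\end{equation}
This reproduces the orders $4,12,8,12$ of \cite{nw}.

By (C), the lifts of the toroidal map form a coset of $\cK$. For $N=2$ the map
$\Psi_E$ has order $4$. For $N=3,6$ so does $\vartheta\Psi_E$, as was noticed in
\cite{nw}. For $N=4$, multiplication by a power of $\vartheta$ does not change
the fourth power. We use instead the translation $\tau\in\cK$ by the fixed point
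$t=\frac12(1+i)$ of $E=\C/\Z[i]$.

By (\ref{fiber}), $\eta:=\Psi_E\tau\Psi_E^{-1}$ multiplies the component
$(g^l;y,x')$ by $k_l(t,y)=\pm1$. Since $k_l(t,t)=(-1)^l$, we have
$(\tau\eta)^2=\vartheta^2$. By (\ref{square}), $\Psi_E^2$ commutes with $\tau$
and hence with $\eta$. Therefore
\[
(\tau\Psi_E)^4=(\tau\eta\,\Psi_E^2)^2=(\tau\eta)^2\,\Psi_E^4=\vartheta^4=1 .
\]
The inverses of these maps are lifts of $\gamma_{MS}(T_0')$ of order $4$.

For $N=2,4$ the mirror map $\gamma_{MS}(T_0)$ of \cite{nw} contains in addition
a quarter rotation of the square torus $E$. This rotation has order $4$ and
commutes with $\Psi_E$ and $\tau$, so the conclusion is the same. This proves
(D).

\section{Conclusions}\label{conc}
We have determined all dualities among the ten Kummer type orbifold limits of
$K3$. Each of them is induced by an isometry of the integral cohomology of the
tori, and its action on twist fields follows from the Lefschetz formula. The
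mirror map of \cite{nw} appears as one element of the groups (\ref{sequence}).
Its order on $K3$ can always be lowered to that on the torus.

The converse lifting problem has an obstruction. On the Hurwitz torus only a
sublattice of index $4$ of the invariant integral B-field shifts acts on the
orbifold by a linear non-Abelian group. Any of the other shifts, followed by
T-duality, leads to an action without common fixed point. The two non-linear
orbifolds thus give no new loci of conformal field theories. They are second
large volume limits of the loci $\widehat D_4'$ and $\widehat\TT$, with
different singularities.

We have not treated asymmetric orbifolds, nor the identifications which occur
only at non-generic points, where a locus meets itself or another one. We have
also left open for which groups the sequence (\ref{sequence}) splits.

\begin{thebibliography}{99}\small
\bibitem{adm} N. Addington, W. Donovan, C. Meachan, \emph{Moduli spaces of
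torsion sheaves on K3 surfaces and derived equivalences}, J. London Math. Soc.
93 (2016) 846--865.
\bibitem{al} D. Allcock, \emph{New complex- and quaternion-hyperbolic reflection
groups}, Duke Math. J. 103 (2000) 303--333.
\bibitem{akw} B. Antieau, D. Krashen, M. Ward, \emph{Derived categories of
torsors for abelian schemes}, arXiv:1409.2580.
\bibitem{asp} P.S. Aspinwall, \emph{Enhanced gauge symmetries and K3 surfaces},
Phys. Lett. B357 (1995) 329--334.
\bibitem{am} P.S. Aspinwall, D.R. Morrison, \emph{String theory on K3 surfaces},
hep-th/9404151.
\bibitem{as68} M.F. Atiyah, G.B. Segal, \emph{The index of elliptic operators
II}, Ann. of Math. 87 (1968) 531--545.
\bibitem{as89} M.F. Atiyah, G.B. Segal, \emph{On equivariant Euler
characteristics}, J. Geom. Phys. 6 (1989) 671--677.
\bibitem{bi} J.D. Blum, K. Intriligator, \emph{Consistency conditions for branes
at orbifold singularities}, Nucl. Phys. B506 (1997) 223--235.
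\bibitem{bkr} T. Bridgeland, A. King, M. Reid, \emph{The McKay correspondence as
an equivalence of derived categories}, J. Amer. Math. Soc. 14 (2001) 535--554.
\bibitem{bg} J. Bryan, A. Gholampour, \emph{Root systems and the quantum
cohomology of ADE resolutions}, Algebra Number Theory 2 (2008) 369--390.
\bibitem{btuwz} K. Budzik, A. Taormina, M. Ungureanu, K. Wendland, I.G. Zadeh,
\emph{Tracking the symmetries of $\Z_3$-orbifold K3s within the Mathieu groups},
arXiv:2504.16248.
\bibitem{do} M.R. Douglas, \emph{Enhanced gauge symmetry in M(atrix) theory},
JHEP 07 (1997) 004.
\bibitem{fu} A. Fujiki, \emph{Finite automorphism groups of complex tori of
dimension two}, Publ. RIMS 24 (1988) 1--97.
\bibitem{ghv} M.R. Gaberdiel, S. Hohenegger, R. Volpato, \emph{Symmetries of K3
sigma models}, arXiv:1106.4315.
\bibitem{gv} M.R. Gaberdiel, R. Volpato, \emph{Mathieu Moonshine and orbifold
K3s}, arXiv:1206.5143.
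\bibitem{ga} A. Garbagnati, \emph{On K3 surface quotients of K3 or Abelian
surfaces}, arXiv:1507.03824.
\bibitem{kv} M. Kapranov, E. Vasserot, \emph{Kleinian singularities, derived
categories and Hall algebras}, Math. Ann. 316 (2000) 565--576.
\bibitem{lmn} J. Lauer, J. Mas, H.P. Nilles, \emph{Twisted sector
representations of discrete background symmetries for two-dimensional
orbifolds}, Nucl. Phys. B351 (1991) 353--424.
\bibitem{mu} S. Mukai, \emph{Duality between $D(X)$ and $D(\hat X)$ with its
application to Picard sheaves}, Nagoya Math. J. 81 (1981) 153--175.
\bibitem{hiker} W. Nahm, K. Wendland, \emph{A hiker's guide to K3}, Commun.
Math. Phys. 216 (2001) 85--138.
\bibitem{nw} W. Nahm, K. Wendland, \emph{Mirror symmetry on Kummer type K3
surfaces}, hep-th/0106104.
\bibitem{ni75} V.V. Nikulin, \emph{On Kummer surfaces}, Math. USSR Izv. 9 (1975)
261--275.
\bibitem{ni79} V.V. Nikulin, \emph{Integral symmetric bilinear forms and some of
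their applications}, Math. USSR Izv. 14 (1980) 103--167.
\bibitem{pss} I.I. Piatetski-Shapiro, I.R. Shafarevich, \emph{A Torelli theorem
for algebraic surfaces of type K3}, Math. USSR Izv. 5 (1971) 547--588.
\bibitem{pl} D. Ploog, \emph{Equivariant autoequivalences for finite group
actions}, math/0508625.
\bibitem{ro} X. Roulleau, \emph{On generalized Kummer surfaces and the orbifold
Bogomolov--Miyaoka--Yau inequality}, arXiv:1708.09358.
\bibitem{sh} T. Shioda, \emph{The period map of Abelian surfaces}, J. Fac. Sci.
Univ. Tokyo Sect. IA 25 (1978) 47--59.
\bibitem{tz} A. Tripathy, M. Zimet, \emph{A plethora of K3 metrics},
arXiv:2010.12581.
\bibitem{vo} R. Volpato, \emph{On symmetries of $\mathcal N=(4,4)$ sigma models
on $T^4$}, arXiv:1403.2410.
\bibitem{we} K. Wendland, \emph{Consistency of orbifold conformal field theories
on K3}, hep-th/0010281.
\bibitem{ya} Y. Yang, \emph{Lifting derived equivalences of abelian surfaces to
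generalized Kummer varieties}, arXiv:2507.11358.
\end{thebibliography}
\end{document}
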